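\documentclass[12pt,a4paper]{article}

\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title{On incidences between points and circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is conjectured that $m$ points and $n$ circles in the plane have $O(m^{2/3}n^{2/3}\log^c(mn)+m+n)$ incidences for some constant $c$. The classical lattice example of Erd\H{o}s shows that $c\geq 1/3$. We prove that the bound is false for every $c<7/3$. This follows from a new construction: for every fixed $r$, the square grid of $m$ points has $\Omega(m^2(\log m)^7)$ circles through at least $r$ of its points. We give a similar result for hyperbolas. Whether some larger $c$ is admissible remains open.
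\end{abstract}

\section{Introduction}

An incidence between a set of points and a set of curves is a pair consisting of one of the points and one of the curves through it. Let $I(m,n)$ be the maximum number of incidences between $m$ points and $n$ circles in the plane. For lines in place of circles, Szemer\'edi and Trotter \cite{ST} showed that the maximum is $\Theta(m^{2/3}n^{2/3}+m+n)$. For circles the order of magnitude is unknown. Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW} proved that $I(m,n)=O(m^{3/5}n^{4/5}+m+n)$. The work of Aronov and Sharir \cite{AS}, Agarwal et al.\ \cite{ANPPSS} and Marcus and Tardos \cite{MT} led to
$$
I(m,n)=O\left(m^{2/3}n^{2/3}+m^{6/11}n^{9/11}\log^{2/11}n+m+n\right).
$$
Very recently, Chan and Zheng \cite{CZ} improved on this, obtaining in particular $I(n,n)\leq n^{61/45+o(1)}$. A well-known conjecture (see \cite{PS} and Chapter 7 of \cite{BMP}) asserts that
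\begin{equation}
\label{conj}
I(m,n)=O\left(m^{2/3}n^{2/3}\log^c(mn)+m+n\right)
\end{equation}
for some constant $c$.

This paper is about lower bounds. By inversion, the lower bound for lines carries over to circles. The logarithm in \eqref{conj} is forced by the example of Erd\H{o}s \cite{Er} with few distinct distances. Put $G_N=\{1,\dots,N\}^2$ and $m=N^2$, and draw every circle that is centred at a point of $G_N$ and passes through another one. We get $n=\Theta(m^2/\sqrt{\log m})$ circles and
$$
m(m-1)=\Theta\left(m^{2/3}n^{2/3}(\log m)^{1/3}\right)
$$
incidences. Thus $c\geq 1/3$, and we are not aware of a stronger restriction in the literature. The value of $c$ matters. If this example were extremal, that is, if \eqref{conj} held with $c=1/3$, then the distinct distances conjecture of Erd\H{o}s would follow in its sharp form; see Section \ref{sec:rem}.

We show that this is not the case. Call a curve $r$-rich if it contains at least $r$ points of $G_N$. Our main result provides $\Omega(m^2(\log m)^7/r^4)$ circles that are $r$-rich. From this we derive a new lower bound for $I(m,n)$, which shows that \eqref{conj} fails for every $c<7/3$. We also treat rich hyperbolas, where the exponent $7$ is replaced by $11$. We stress that we neither prove nor disprove the existence of some $c$ satisfying \eqref{conj}. (We write $f=\Omega(g)$ for $g=O(f)$, and $f=\Theta(g)$ if both $f=O(g)$ and $f=\Omega(g)$ hold. Logarithms are natural, $p$ and $p'$ denote primes, and $\omega(k)$ is the number of distinct prime factors of $k$.)

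The closest earlier work is that of Huxley and Konyagin \cite{HK} and Plunkett-Levin \cite{PL} on cyclic polygons with integer vertices. The correspondence between circles with rational centres and sums of two squares in residue classes, which we also use, appears there. It is proved in \cite{PL} that for $r\geq 4$ there are $\Omega(R^2(\log R)^{2^{r-1}-1})$ such $r$-gons of circumradius at most $R$, up to translation. This does not produce many distinct circles, since the $O(R^2)$ circles centred at the origin already carry that many polygons. Our circles have centres with growing denominators, and they come from integers with an abnormally large number of prime factors. Restricting to such integers in order to gain a power of the logarithm is a known device. It was used, for example, by Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS} for the set $AA+A$, and by Batta, Hajdu and Pongr\'acz \cite{BHP} for the edge density of Diophantine graphs.

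Section \ref{sec:main} contains the statements. They are proved in the three sections that follow it, and Section \ref{sec:rem} collects some comments and questions.

\section{Main results}
\label{sec:main}

\subsection{Rich circles of the square grid}

For an integer $r\geq 3$, let $C_r(N)$ be the number of circles containing at least $r$ points of $G_N$.

\begin{theorem}
\label{thm:circles}
Let $0<a<8\log 2=5.545\ldots$ be fixed. There is a constant $\kappa=\kappa(a)>0$ such that for all sufficiently large $N$ and all integers $r$ with $3\leq r\leq(\log N)^a$ we have
$$
C_r(N)\geq \kappa\,\frac{N^4(\log N)^7}{r^4}.
$$
\end{theorem}

The statement is of interest for $r\geq 5$. For smaller $r$ there are far more circles, as $G_N$ contains $\Theta(N^5)$ cyclic quadrilaterals (see \cite{GGK}) and a circle contains only $N^{o(1)}$ points of $G_N$. For the application to \eqref{conj} it is essential that $r$ can be arbitrarily large while the exponent $7$ stays the same.

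\subsection{Lower bounds for the number of incidences}

\begin{theorem}
\label{thm:inc}
If $m$ is sufficiently large and $m^2(\log m)^{-15}\leq n\leq m^2(\log m)^7$, then
$$
I(m,n)=\Omega\left(m^{1/2}n^{3/4}(\log m)^{7/4}\right),
$$
with an absolute implied constant.
\end{theorem}

This bound is $m^{2/3}n^{2/3}$ multiplied by $(n/m^2)^{1/12}(\log m)^{7/4}$. Over the given range, the latter factor grows from $(\log m)^{1/2}$ to $(\log m)^{7/3}$. With the same numbers of points and circles as in the example of Erd\H{o}s, we obtain $\Omega(m^2(\log m)^{11/8})$ incidences instead of $m(m-1)$.

\begin{corollary}
\label{cor:exp}
The estimate \eqref{conj} is false for every $c<7/3$.
\end{corollary}

\subsection{Rich hyperbolas of the square grid}

For $r\geq 3$, let $H_r(N)$ be the number of hyperbolas $(x-u)(y-v)=\lambda$ with $\lambda>0$ containing at least $r$ points of $G_N$. Each of them is the graph of a M\"obius transformation that maps at least $r$ elements of $\{1,\dots,N\}$ into this set. Upper bounds for the number of such transformations were given by Solymosi and Tardos \cite{SoT}. For affine maps, the Szemer\'edi--Trotter theorem gives the bound $O(N^4/r^3)$.

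\begin{theorem}
\label{thm:hyp}
Let $0<a<16\log 2-1$ be fixed. There is a constant $\kappa=\kappa(a)>0$ such that for all sufficiently large $N$ and all integers $r$ with $3\leq r\leq(\log N)^a$ we have
$$
H_r(N)\geq \kappa\,\frac{N^4(\log N)^{11}}{r^4}.
$$
\end{theorem}

\section{Proof of the result on rich circles}

We first outline the argument. Suppose that the circle $x^2+y^2=M$ contains $\sigma$ lattice points, where $\sigma$ is much larger than $r$. Modulo a typical $q$ these points occupy only $O(q)$ residue classes. So if $q$ is a small multiple of $\sigma/r$, then most of them lie in classes with at least $r$ points. After shrinking by the factor $q$ and translating, each such class becomes a set of lattice points on a circle with a rational centre. In this way one very rich circle is exchanged for about $(\sigma/r)^2$ circles that are $r$-rich. The shrinking also allows $M$ to be about $(\sigma/r)^2$ times larger than $N^2$. Hence the total is governed by the fourth moment of $\sigma$, and this is dominated by integers with about $8\log\log N$ prime factors.

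\subsection{Many rich curves from one very rich curve}

We treat circles and hyperbolas together. In this subsection $F(x,y)$ is one of the forms $x^2+y^2$ and $xy$. An $F$-curve is a set
$$
\{z\in\R^2:\ F(z-z_0)=\lambda\}
$$
with $z_0\in\R^2$ and $\lambda>0$. The curve determines both its centre $z_0$ and $\lambda$. If $z_0$ is rational, then its denominator is the least positive integer $d$ with $dz_0\in\Z^2$, and we call $d^2\lambda$ the level of the curve. A class modulo $d$ is a coset of $d\Z^2$ in $\Z^2$. For a square-free positive integer $M$ put
$$
h(M)=\prod_{p\mid M}\left(1+\frac1p\right),\qquad
w(M)=\frac{2^{\omega(M)}}{h(M)}=\prod_{p\mid M}\frac{2p}{p+1}.
$$
As $M$ is square-free, every integer solution of $F(x,y)=M$ has coprime coordinates.

\begin{lemma}
\label{lem:classes}
Let $M$ be odd and square-free, and let $\nu(q)$ be the number of classes modulo $q$ that contain an integer solution of $F(x,y)=M$. Then for every real $Q\geq1$ we have
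$$
\sum_{\substack{q\leq Q\\ q\ \mathrm{odd}}}\nu(q)\leq 2h(M)Q^2.
$$
\end{lemma}

\begin{proof}
Let $g$ be the multiplicative function supported on the square-free integers with $g(p)=1$ if $p\mid M$ and $g(p)=1/p$ otherwise. Let $p$ be odd. The congruence $F(x,y)\equiv M\pmod p$ has at most $p+1$ solutions if $p\nmid M$, and at most $2(p-1)$ nonzero solutions if $p\mid M$. So it always has at most $p(1+g(p))$ nonzero solutions. The gradient of $F$ does not vanish modulo $p$ at a nonzero point. Hence each of these solutions lifts to exactly $p^{e-1}$ solutions modulo $p^e$. For odd $q$, the Chinese Remainder Theorem now gives
$$
\nu(q)\leq q\prod_{p\mid q}(1+g(p))=q\sum_{\delta\mid q}g(\delta).
$$
Therefore the sum in question is at most
$$
Q\sum_{\delta\geq1}g(\delta)\frac{Q}{\delta}
=Q^2\prod_p\left(1+\frac{g(p)}p\right)
\leq Q^2h(M)\prod_p\left(1+\frac1{p^2}\right)\leq 2h(M)Q^2.\qedhere
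$$
\end{proof}

The next lemma is the main step. It needs no information on how evenly the solutions are distributed among the residue classes, because an overfull class can be split further.

\begin{lemma}
\label{lem:split}
Let $r\geq3$ and $N\geq8$ be integers, let $M$ be odd and square-free, and let $\sigma\geq400r$ be real. Suppose that $S$ is a set of at least $\sigma h(M)$ integer solutions of $F(x,y)=M$, all of whose coordinates have absolute value at most $\sigma N/(320r)$. Then there are at least
$$
\frac{\sigma^2N^2}{7200r^2}
$$
distinct $r$-rich $F$-curves of level $M$.
\end{lemma}

\begin{proof}
Call a class heavy if it contains at least $r$ elements of $S$, and light otherwise. We first count heavy classes.

Fix an odd $q$. For $\alpha\in S$, let $j(\alpha)$ be the least $j\geq0$ such that the class of $\alpha$ modulo $2^jq$ is light. Such a $j$ exists, as the elements of $S$ are pairwise incongruent to any large modulus. At most $r\nu(q)$ elements have $j(\alpha)=0$. Assign every other $\alpha$ to its class modulo $2^{j(\alpha)-1}q$, which is heavy. A class modulo $d$ is the union of four classes modulo $2d$, and every element assigned to it lies in a light one of these four. So at most $4r$ elements are assigned to any heavy class. It follows that the total number of heavy classes to the moduli $q,2q,4q,\dots$ is at least
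$$
\frac{|S|-r\nu(q)}{4r}.
$$

Put $Q=\sigma/(20r)\geq20$. The interval $(Q/2,Q]$ contains at least $Q/4-1\geq Q/5$ odd integers $q$, and different values of $q$ give disjoint sets of moduli. Summing over them and using Lemma \ref{lem:classes}, we find at least
\begin{equation}
\label{eq:heavy}
\frac1{4r}\left(\frac Q5\,\sigma h(M)-2rh(M)Q^2\right)
=\frac{h(M)\sigma Q}{40r}\geq\frac{\sigma^2}{800r^2}
\end{equation}
pairs $(d,\rho)$, where $d>Q/2=\sigma/(40r)$ and $\rho$ is a heavy class modulo $d$.

Take such a pair. The points $z_0$ with $-dz_0\in\rho$ form a translate of $\Z^2$. So at least $\lfloor N/2\rfloor^2\geq N^2/9$ of them lie in the square $[N/4,3N/4)^2$. For each of these, consider the curve
\begin{equation}
\label{eq:curve}
F(z-z_0)=M/d^2.
\end{equation}
If $\alpha\in S\cap\rho$, then $z_0+\alpha/d$ is an integer point of this curve. The coordinates of $\alpha/d$ have absolute value at most $N/8$. Hence this point lies in $[N/8,7N/8]^2$, and so it belongs to $G_N$. Thus the curve \eqref{eq:curve} is $r$-rich.

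Since $dz_0\equiv-\alpha\pmod d$ and $\alpha$ has coprime coordinates, no prime factor of $d$ divides both coordinates of $dz_0$. So the denominator of $z_0$ is exactly $d$, and the level of \eqref{eq:curve} is $M$. Moreover, the curve determines $z_0$, hence $d$, and hence $\rho$. Therefore all the curves obtained are distinct. Multiplying \eqref{eq:heavy} by $N^2/9$ gives the claim.
\end{proof}

\subsection{Integers with many prime factors}

We need only the following classical facts about primes; see Chapters 2, 4 and 11 of \cite{MV}. For $\ell\in\{1,3\}$ and $x\geq 3$,
\begin{equation}
\label{eq:mertens}
\sum_{p\leq x}\frac{\log p}{p}=\log x+O(1),\qquad
\sum_{\substack{p\leq x\\ p\equiv \ell\ (\mathrm{mod}\ 4)}}\frac1p=\frac12\log\log x+O(1),
\end{equation}
and as $x\to\infty$,
\begin{equation}
\label{eq:pnt}
\#\{p:\ x/2<p\leq x,\ p\equiv \ell\ (\mathrm{mod}\ 4)\}=(1+o(1))\frac{x}{4\log x}.
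\end{equation}

\begin{lemma}
\label{lem:moment}
Let $\mathcal P$ be either the set of primes congruent to $1$ modulo $4$ or the set of odd primes, and put $\theta=1/2$ or $\theta=1$, respectively. Fix $0<b<16\theta\log2$. Let $\mathcal K$ be the set of square-free integers $k\leq N^{1/3}$ that have all their prime factors in $\mathcal P$ and satisfy $w(k)\geq(\log N)^b$. Then for sufficiently large $N$,
$$
\sum_{k\in\mathcal K}\frac{w(k)^4}{k}=\Omega\left((\log N)^{16\theta}\right).
$$
\end{lemma}

\begin{proof}
Let $P$ be the product of the primes $p\in\mathcal P$ with $p\leq N^{1/150}$. As $w(p)^4=16+O(1/p)$, we get from \eqref{eq:mertens} that
$$
Z:=\sum_{k\mid P}\frac{w(k)^4}{k}=\prod_{p\mid P}\left(1+\frac{w(p)^4}{p}\right)=\Theta\left((\log N)^{16\theta}\right).
$$
Choose a random divisor $k$ of $P$, with probability $w(k)^4/(kZ)$. It is enough to show that $k\in\mathcal K$ with probability at least $1/2$.

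The events $p\mid k$, for $p\mid P$, are independent. Their probabilities
$$
\pi_p=\frac{w(p)^4}{p+w(p)^4}
$$
satisfy $\pi_p\leq16/p$ and $\pi_p=16/p+O(1/p^2)$. By \eqref{eq:mertens}, the expectation of $\log k$ is
$$
\sum_{p\mid P}\pi_p\log p\leq\frac{17}{150}\log N
$$
for large $N$. So by Markov's inequality, $k>N^{1/3}$ has probability at most $17/50$.

Next, $\log w(k)$ is a sum of independent random variables, and $\log w(p)=\log2+O(1/p)$. Its expectation is
$$
\sum_{p\mid P}\pi_p\log w(p)=(16\theta\log2)\log\log N+O(1),
$$
and its variance is $O(\log\log N)$. Since $b<16\theta\log2$, Chebyshev's inequality shows that $w(k)<(\log N)^b$ has probability $o(1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
Let $F=x^2+y^2$. Fix $b$ with $a<b<8\log2$, and let $\mathcal K$ be the set in Lemma \ref{lem:moment} with $\theta=1/2$. If $N$ is large, then every $k\in\mathcal K$ satisfies
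$$
400r\leq(\log N)^b\leq w(k)\leq k\leq N^{1/3}.
$$
Hence the number
$$
X_k=\frac1k\left(\frac{w(k)N}{320r}\right)^2
$$
lies between $N^{5/3}$ and $N^3$. By \eqref{eq:pnt}, there are $\Omega(X_k/\log N)$ primes $p\equiv1\pmod4$ in the interval $(X_k/2,X_k]$. They all exceed $N^{1/3}$. So for each of them $M=kp$ is odd and square-free, and $M$ determines the pair $(k,p)$.

Let $S$ be the set of all integer solutions of $x^2+y^2=M$. Every prime factor of $M$ is congruent to $1$ modulo $4$, so Jacobi's two-square theorem gives
$$
|S|=4\cdot2^{\omega(M)}=4w(M)h(M)\geq w(k)h(M).
$$
All coordinates of elements of $S$ have absolute value at most $\sqrt M\leq w(k)N/(320r)$. Thus Lemma \ref{lem:split} applies with $\sigma=w(k)$, and yields $\Omega(w(k)^2N^2/r^2)$ circles of level $M$ that are $r$-rich. Circles of different levels are distinct, and therefore
$$
C_r(N)=\Omega\left(\sum_{k\in\mathcal K}\frac{X_k}{\log N}\cdot\frac{w(k)^2N^2}{r^2}\right)
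=\Omega\left(\frac{N^4}{r^4\log N}\sum_{k\in\mathcal K}\frac{w(k)^4}{k}\right).
$$
The last sum is $\Omega((\log N)^8)$ by Lemma \ref{lem:moment}. Neither the implied constants nor the required size of $N$ depend on $r$, so the proof is complete.
\end{proof}

\section{Proof of the results concerning incidences}

Apply Theorem \ref{thm:circles} with $a=5.52$ and $N=\lfloor\sqrt m\rfloor$, and add $m-N^2$ arbitrary points to $G_N$. We obtain an absolute constant $0<\kappa_0\leq1$ with the following property. For all large $m$ and all integers $3\leq r\leq(\log m)^{11/2}$,
\begin{equation}
\label{eq:basic}
I(m,n)\geq rn\qquad\text{whenever}\qquad n\leq\kappa_0\,\frac{m^2(\log m)^7}{r^4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
Put $R=(\kappa_0m^2(\log m)^7/n)^{1/4}$. The lower bound on $n$ gives $R\leq(\log m)^{11/2}$. If $R\geq3$, then \eqref{eq:basic} with $r=\lfloor R\rfloor$ shows that $I(m,n)\geq Rn/2$. If $R<3$, then $n$ circles through a common point show that $I(m,n)\geq n\geq Rn/3$. As
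$$
Rn=\kappa_0^{1/4}m^{1/2}n^{3/4}(\log m)^{7/4},
$$
the statement follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Suppose that \eqref{conj} holds with exponent $c$ and implied constant $K\geq1$. Fix an integer $r\geq3K$. For large $m$, put
$$
n=\lfloor\kappa_0m^2(\log m)^7/r^4\rfloor,
$$
so that $m\leq n\leq m^3$. By \eqref{eq:basic},
$$
3Kn\leq I(m,n)\leq Km^{2/3}n^{2/3}\log^c(mn)+2Kn.
$$
Hence $n\leq m^2\log^{3c}(mn)=O(m^2(\log m)^{3c})$. Since $r$ is fixed, letting $m\to\infty$ gives $3c\geq7$.
\end{proof}

\section{Proof of the result on rich hyperbolas}

For the form $xy$ all odd primes are available. On the other hand, the solutions of $xy=M$ are no longer of the same size. We handle this by grouping divisors dyadically and using two large primes in place of one.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $F=xy$. Fix $b$ with $a+1<b<16\log2$, and let $\mathcal K$ be the set in Lemma \ref{lem:moment} with $\theta=1$. If $N$ is large, then $w(k)\geq1600r\log N$ for all $k\in\mathcal K$.

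Fix $k\in\mathcal K$, and let $D$ run through the numbers $1,2,4,\dots$ not exceeding $k$. There are at most $\log N$ of them. Put
$$
\sigma_D=\frac{\#\{\delta:\ \delta\mid k,\ D\leq\delta<2D\}}{2h(k)},
$$
so that $\sum_D\sigma_D=w(k)/2$. Call $D$ good if $\sigma_D\geq400r$. The other values of $D$ contribute at most $400r\log N\leq w(k)/4$ to this sum. Thus the good ones contribute at least $w(k)/4$, and H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\sum_{D\ \mathrm{good}}\sigma_D^4\geq\frac{w(k)^4}{256(\log N)^3}.
\end{equation}

Let $D$ be good and put $Y=\sigma_DN/(320r)$, so that $N\leq Y\leq N^{4/3}$. Choose primes $p\equiv1\pmod 4$ and $p'\equiv3\pmod4$ with
$$
\frac{Y}{4D}<p\leq\frac{Y}{2D},\qquad \frac{YD}{2k}<p'\leq\frac{YD}{k}.
$$
Both intervals lie between $N^{2/3}/4$ and $N^{4/3}$. So by \eqref{eq:pnt}, the number of choices is
\begin{equation}
\label{eq:pairs}
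\Omega\left(\frac{Y^2}{k(\log N)^2}\right)=\Omega\left(\frac{\sigma_D^2N^2}{kr^2(\log N)^2}\right).
\end{equation}
The integer $M=kpp'$ is odd and square-free. It determines $k$, $p$ and $p'$, because $p$ and $p'$ are its only prime factors above $N^{1/3}$ and they differ modulo $4$. It also determines $D$. Indeed, $p/p'$ lies in the open interval $(k/(4D^2),k/D^2)$, and these intervals are disjoint for different powers of two.

Now let
$$
S=\left\{\left(\delta p,\frac{k}{\delta}\,p'\right):\ \delta\mid k,\ D\leq\delta<2D\right\}.
$$
This is a set of solutions of $xy=M$ with positive coordinates not exceeding $Y$. As $h(M)\leq2h(k)$, we have $|S|=2h(k)\sigma_D\geq\sigma_Dh(M)$. By Lemma \ref{lem:split}, there are $\Omega(\sigma_D^2N^2/r^2)$ hyperbolas of level $M$ that are $r$-rich. We sum over all quadruples $(k,D,p,p')$, which give distinct levels. Using \eqref{eq:pairs} and then \eqref{eq:holder}, we get
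$$
H_r(N)=\Omega\left(\frac{N^4}{r^4(\log N)^2}\sum_{k\in\mathcal K}\frac1k\sum_{D\ \mathrm{good}}\sigma_D^4\right)
=\Omega\left(\frac{N^4}{r^4(\log N)^5}\sum_{k\in\mathcal K}\frac{w(k)^4}{k}\right).
$$
The last sum is $\Omega((\log N)^{16})$ by Lemma \ref{lem:moment}, which finishes the proof.
\end{proof}

\section{Remarks and open problems}
\label{sec:rem}

\noindent{\bf A remark about distinct distances.}
Suppose that each point of an $m$-point set has at most $t$ distinct distances to the others. The at most $mt$ circles that realize these distances have $m(m-1)$ incidences with the set. So \eqref{conj} with $c\geq 0$ would imply
$$
t=\Omega\left(m/(\log m)^{3c/2}\right).
$$
For $c=1/3$ this is the bound conjectured by Erd\H{o}s. For $c=2/3$ it is a pinned version of the theorem of Guth and Katz \cite{GK}. By Corollary \ref{cor:exp}, this argument cannot give more than $m/(\log m)^{7/2}$.

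\vskip.2cm

\noindent{\bf A remark about the centres.}
Let $r_2(M)$ be the number of integer solutions of $x^2+y^2=M$. It is known that $\sum_{M\leq x}r_2(M)^3=O(x(\log x)^3)$; see \cite{BG}. Consider any $n$ circles centred at points of $G_N$, and put $m=N^2$. By H\"older's inequality, their number of incidences with $G_N$ is at most
$$
n^{2/3}\Big(m\sum_{M\leq2m}r_2(M)^3\Big)^{1/3}=O\left(m^{2/3}n^{2/3}\log m\right).
$$
So no selection from the circles in the example of Erd\H{o}s can force more than $c\geq1$. New centres are necessary for Corollary \ref{cor:exp}.

\vskip.2cm

\noindent{\bf A remark about upper bounds.}
We have no matching upper bound in Theorem \ref{thm:circles}, and we leave the following questions open.

\begin{problem}
Is it true that $C_r(N)=\Theta(N^4(\log N)^7)$ for every sufficiently large fixed $r$?
\end{problem}

\begin{problem}
Does \eqref{conj} hold with $c=7/3$? In particular, is there an $r$ such that every set of $m$ points in the plane has only $O(m^2(\log m)^7)$ circles through at least $r$ of its points?
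\end{problem}

\end{document}
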